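\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\des}{des}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title[The Hodge decomposition for injective words]{A short proof of the
Hodge decomposition for the complex of injective words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hanlon and Hersh split the homology of the complex of injective words into
Hodge pieces in \cite{HH}, and they show that the $k$-th piece is, up to a
sign twist, a sum of characters induced from centralizers of derangements
with $k$ cycles. This paper gives a short, self-contained proof. We cut a
word into subwords in all possible ways and read the subwords as the cycles
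of a permutation. This gives an explicit isomorphism onto a complex whose
boundary map erases fixed points, and the homology of that complex is
spanned by the derangements. No cycle indices, Lie algebras or prior
vanishing results are used.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge 1$, write $[n]=\{1,\dots,n\}$, and let $V$ be a complex vector
space with basis $v_1,\dots,v_n$. For $0\le r\le n$, let
$M_r\subseteq V^{\otimes r}$ be the span of the tensors
$v_{a_1}\otimes\cdots\otimes v_{a_r}$ with distinct indices. We write such
a tensor as the injective word $a_1\cdots a_r$. The boundary map
$$\partial(a_1\cdots a_r)=\sum_{j=1}^r(-1)^{j-1}\,
a_1\cdots a_{j-1}a_{j+1}\cdots a_r$$
makes $M_*$ into the \emph{complex of injective words}. The group $S_n$
acts on this complex by relabelling letters.

Farmer \cite{F} proves that $H_r(M)=0$ for $r<n$. Bj\"orner and Wachs
\cite{BW} strengthen this to shellability, and short proofs of the
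vanishing appear in \cite{Ke} and \cite{Ga}. Reiner and Webb \cite{RW}
find the $S_n$-module structure of $H_n(M)$. Hanlon and Hersh \cite{HH}
refine their answer by means of the Eulerian idempotents
$e_r^{(k)}\in\C S_r$, which act on the positions in a word and whose
definition is recalled in Section 2. Let $M_r^{(k)}$ be the image of
$e_r^{(k)}$ on $M_r$.

The refinement involves the following characters. Write $\sigma\in S_n$ in
cycle notation. Its centralizer $Z_\sigma$ is generated by the cycles of
$\sigma$ together with the involutions that interchange two cycles of equal
length, entry by entry. Let $\Psi_\sigma$ be the linear character of
$Z_\sigma$ with value $\zeta_\ell=e^{2\pi i/\ell}$ on each $\ell$-cycle of
$\sigma$ and value $1$ on these involutions. Put
$\chi_\sigma=\ind_{Z_\sigma}^{S_n}\Psi_\sigma$.

\begin{thm}[Hanlon--Hersh]\label{main}
The complex $M_*$ is the direct sum, over $1\le k\le n$, of the
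$S_n$-stable subcomplexes
$$0\to M_n^{(k)}\to M_{n-1}^{(k-1)}\to\cdots\to M_{n-k}^{(0)}\to 0.$$
The homology $H_*^{(k)}(M)$ of the $k$-th subcomplex vanishes below degree
$n$, and
$$\sgn\otimes H_n^{(k)}(M)\cong\bigoplus_\sigma\chi_\sigma,$$
where $\sigma$ runs over representatives of the conjugacy classes of
derangements with $k$ cycles. Hence $\dim H_n^{(k)}(M)$ is the number of
derangements of $[n]$ with $k$ cycles.
\end{thm}

The proof in \cite{HH} obtains the splitting by tracking descents and signs
when a letter is inserted into a permutation. It then combines Farmer's
theorem, the Hopf trace formula and two cycle index formulas from
\cite{Ha} in a plethystic calculation. Sundaram \cite{Su} places the
resulting character identity in a family of identities equivalent to the
Poincar\'e--Birkhoff--Witt theorem for the free Lie algebra. Miller and
Wilson \cite{MW} use a basis of Poincar\'e--Birkhoff--Witt type to show
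that $H_n(M)$ is spanned by products of graded commutators. To pass from
their description to Theorem \ref{main}, one still needs the action of the
Eulerian idempotents on such products and Klyachko's theorem \cite{Kl} that
the Lie representation is induced from a cyclic group.

In this paper we prove Theorem \ref{main} from the definitions, in two
steps. First, we derive the splitting from the fact that sorting a word
commutes with deleting a letter. Second, we write down an isomorphism from
$M_*$ to a complex spanned by permutations in cycle notation, where both
the vanishing and the characters $\chi_\sigma$ can be read off. The only
point of substance is the injectivity of this map, which takes two short
lemmas. (The results of \cite{HH} on the Laplacian are a separate matter
and are not treated here.)

Several ingredients are borrowed, although we prove everything that we use.
The description of the Eulerian idempotents by sorting, or inverse riffle
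shuffling, is standard; see \cite{L}, \cite{BD} and \cite{P}. Lemma
\ref{blocks} is a concrete form of the triangularity of the power maps of a
Hopf algebra; compare \cite{P} and \cite{AL}. The weight in Lemma
\ref{detect} is the major index weight of Klyachko \cite{Kl}, and the case
of one block is essentially a step in the proof of his theorem; see
\cite[Chapter 8]{Re}. Our fixed points play the part of the single letters
in the basis of \cite{MW}. What we have not found in the literature is the
map \eqref{phi} and its use to compare the two complexes directly.

\section{The Hodge splitting of $M_*$}

The Eulerian idempotents of \cite{GS} and \cite{L} are defined by the
following identity of polynomials in $q$, which combines equations
(2.1)--(2.3) of \cite{HH}:
\begin{equation}\label{euler}
\sum_{k=0}^r q^k e_r^{(k)}
=\sum_{\tau\in S_r}\binom{q+r-1-\des\tau}{r}\sgn(\tau)\,\tau .
\end{equation}
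Here $\des\tau$ is the number of descents of $\tau$, and $\tau$ acts on
words by $a_1\cdots a_r\mapsto a_{\tau(1)}\cdots a_{\tau(r)}$. Note that
$e_0^{(0)}=1$ and that $e_r^{(0)}=0$ for $r>0$. We set $e_r^{(k)}=0$ unless
$0\le k\le r$.

It is convenient to move all signs into an exterior algebra. For
$S\subseteq[n]$ with $|S|=r$, let $W_S$ be the vector space whose basis is
the set of words using each letter of $S$ once. Let $E_S$ be the line in
$\bigwedge V$ spanned by the product of the $v_i$ with $i\in S$. We identify
$$M_r=\bigoplus_{|S|=r}W_S\otimes E_S
\qquad\text{by}\qquad
a_1\cdots a_r\mapsto a_1\cdots a_r\otimes(v_{a_1}\wedge\cdots\wedge v_{a_r}).$$
Then $S_n$ acts diagonally, and on $W_S\otimes E_S$ we have
\begin{equation}\label{boundary}
\partial=\sum_{i\in S}d_i\otimes\iota_i .
\end{equation}
Here $d_i$ deletes the letter $i$, with no sign, and $\iota_i$ is
contraction with the $i$-th dual basis vector. Also $\sgn(\tau)\tau$ acts
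as $\tau\otimes 1$. Therefore $e_r^{(k)}$ acts as $P_k\otimes1$, where the
operators $P_k$ on $W_S$ are given by \eqref{euler} with $\sgn(\tau)$
omitted. Let $W_S^{(k)}$ be the image of $P_k$.

Write $w|_B$ for the subword of $w$ formed by the letters in $B$. For a
positive integer $q$ and a function $f:S\to[q]$, let $w_f$ be the
concatenation $w|_{f^{-1}(1)}\cdots w|_{f^{-1}(q)}$. Thus $w_f$ is the
result of sorting $w$ by the values of $f$, keeping ties in their original
order. Define
$$s_q(w)=\sum_{f:S\to[q]}w_f .$$

\begin{thm}\label{split}
For each $S\subseteq[n]$,
\begin{enumerate}
\item $W_S=\bigoplus_k W_S^{(k)}$, and $s_q$ acts on $W_S^{(k)}$ as the
scalar $q^k$;
\item $d_iP_k=P_{k-1}d_i$ for all $i\in S$ and all $k$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $w=a_1\cdots a_r$. We have $w_f=a_{\tau(1)}\cdots a_{\tau(r)}$ exactly
when $f(a_{\tau(1)})\le\cdots\le f(a_{\tau(r)})$, with strict inequality at
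each descent of $\tau$. There are $\binom{q+r-1-\des\tau}{r}$ such
functions $f$, so $s_q=\sum_k q^kP_k$.

Sorting by $f$ and then by $g$ is the same as sorting by the pair $(g,f)$
in lexicographic order, so $s_ps_q=s_{pq}$. Comparing coefficients of
$p^jq^k$ shows that the $P_k$ are orthogonal idempotents. Their sum is
$s_1=\mathrm{id}$, which proves (1).

Sorting commutes with deleting $i$, and the outcome does not depend on
which of the $q$ values $f(i)$ takes. Hence $d_is_q=q\,s_qd_i$, and
comparing coefficients of $q^k$ gives (2).
\end{proof}

The operators $P_k$ commute with relabelling. So Theorem \ref{split} and
\eqref{boundary} give the splitting asserted in Theorem \ref{main}. They
also show that the summand $\partial[i]=d_i\otimes\iota_i$ of $\partial$
satisfies $\partial[i]\,e_n^{(k)}=e_{n-1}^{(k-1)}\,\partial[i]$. Evaluated
on the word $12\cdots n$, this is \cite[Theorem 2.1(2)]{HH}.

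\section{Twisted cycle notation and the homology of $M_*$}

We begin with a model for the characters $\chi_\sigma$.

\begin{defn}
Let $C_S$ be the vector space generated by the cycle notations
$(w_1)\cdots(w_k)$ of the permutations of $S$, with fixed points included,
subject to two rules. The cycles commute with one another, and in any one
cycle
\begin{equation}\label{rotate}
(a_2\cdots a_\ell\,a_1)=\zeta_\ell\,(a_1a_2\cdots a_\ell).
\end{equation}
Let $C_S^{(k)}$ be the span of the notations with $k$ cycles. For $i\in S$,
let $d_i:C_S\to C_{S\setminus\{i\}}$ erase the cycle $(i)$ if it is
present, and give $0$ otherwise.
\end{defn}

Since $\zeta_\ell^{\,\ell}=1$, the notations for a given permutation
$\sigma$ span a line $L_\sigma$, and $C_S=\bigoplus_\sigma L_\sigma$. In
particular $\dim C_S=|S|!=\dim W_S$.

When $S=[n]$, relabelling by $g\in S_n$ carries $L_\sigma$ to
$L_{g\sigma g^{-1}}$, so the stabilizer of $L_\sigma$ is $Z_\sigma$. An
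$\ell$-cycle of $\sigma$ acts on $L_\sigma$ as $\zeta_\ell$ by
\eqref{rotate}, and an interchange of two cycles acts as $1$. Thus
$Z_\sigma$ acts by $\Psi_\sigma$, and
\begin{equation}\label{induced}
\bigoplus_{\tau\text{ conjugate to }\sigma}L_\tau\;\cong\;\chi_\sigma .
\end{equation}

Now define $\Phi_k:W_S\to C_S^{(k)}$ on words by
\begin{equation}\label{phi}
\Phi_k(w)=\sum_{\{B_1,\dots,B_k\}}(w|_{B_1})\cdots(w|_{B_k}),
\end{equation}
the sum being over the set partitions of $S$ into $k$ blocks. This map
commutes with relabelling.

As an illustration, take $S=\{a,b,c\}$. Then
$\Phi_2(abc)=(a)(bc)+(b)(ac)+(c)(ab)$. The element $x=abc-cba=2P_2(abc)$
lies in $W_S^{(2)}$. Since reversing a $2$-cycle changes its sign,
$$\Phi_2(x)=2\,(a)(bc)+2\,(b)(ac)+2\,(c)(ab).$$
Erasing $(b)$ leaves $2\,(ac)$, which equals $\Phi_1(ac-ca)=\Phi_1(d_bx)$.

\begin{thm}\label{iso}
For each $S\subseteq[n]$ and each $k$,
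\begin{enumerate}
\item $d_i\Phi_k=\Phi_{k-1}d_i$ for all $i\in S$;
\item $\Phi_k$ restricts to an isomorphism $W_S^{(k)}\to C_S^{(k)}$.
\end{enumerate}
\end{thm}

Part (2) is trivial for $S=\emptyset$, so assume that $S\neq\emptyset$ in
the two lemmas that follow. For a set partition $\pi$ of $S$, define the
linear map
$$R_\pi:W_S\to\bigotimes_{B\in\pi}W_B,\qquad
R_\pi(w)=\bigotimes_{B\in\pi}w|_B .$$
Call $\pi$ \emph{maximal for} $x\in W_S$ if $R_\pi(x)\ne0$ and $\pi$ has as
many blocks as possible subject to this. Every $x\neq0$ has a maximal
partition, because $R_{\{S\}}$ is the identity. Both lemmas rest on one
observation.

\begin{itemize}
\item[$(*)$] \emph{Let $\pi$ be maximal for $x$, and let $\rho$ be a set
partition of $S$ with more blocks than $\pi$. If $F$ is a linear map on
$W_S$ whose value on a word $w$ depends only on the subwords $w|_B$ for
$B\in\rho$, then $F(x)=0$.}
\end{itemize}
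Indeed, $F$ factors through $R_\rho$, and $R_\rho(x)=0$.

\begin{lem}\label{blocks}
If $\pi$ is maximal for $x\in W_S^{(k)}$, then $\pi$ has $k$ blocks.
\end{lem}

\begin{proof}
Let $\pi$ have $m$ blocks, and consider $R_\pi(w_f)$ for $f:S\to[2]$. If
$f$ is one of the $2^m$ functions that are constant on each block, then
$R_\pi(w_f)=R_\pi(w)$. For any other $f$, the nonempty sets
$B\cap f^{-1}(j)$ with $B\in\pi$ form a partition with more than $m$
blocks, and the subwords of $w$ on these sets determine $R_\pi(w_f)$.
Summing over $f$ and applying $(*)$ gives $R_\pi(s_2x)=2^mR_\pi(x)$. But
$s_2x=2^kx$ and $R_\pi(x)\neq0$, so $m=k$.
\end{proof}

\begin{lem}\label{detect}
If $\pi$ is maximal for $x\in W_S$ and has $k$ blocks, then
$\Phi_k(x)\ne0$.
\end{lem}

\begin{proof}
For two orderings $u=b_1\cdots b_\ell$ and $y$ of the same set, put
$$\kappa_u(y)=\prod_{j=1}^{\ell-1}
\Big(\zeta_\ell^{\,j}+(1-\zeta_\ell^{\,j})\,
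[\,b_j\text{ precedes }b_{j+1}\text{ in }y\,]\Big),$$
where a bracket is $1$ if its statement is true and $0$ otherwise. So the
$j$-th factor is either $1$ or $\zeta_\ell^{\,j}$. Suppose that we move the
first letter of $y$, say $b_p$, to the end. Then factor $p-1$ changes from
$\zeta_\ell^{\,p-1}$ to $1$, factor $p$ changes from $1$ to
$\zeta_\ell^{\,p}$, and the others are unchanged. Hence $\kappa_u(y)$ is
multiplied by $\zeta_\ell$. This remains true when $p=1$ or $p=\ell$, since
$\zeta_\ell^{\,0}=\zeta_\ell^{\,\ell}=1$. In other words, $\kappa_u$
respects the rule \eqref{rotate}.

Choose orderings $u_B$ of the blocks $B\in\pi$ such that
$\bigotimes_B u_B$ has a nonzero coefficient $c$ in $R_\pi(x)$. By the
previous paragraph, there is a linear functional $\kappa$ on $C_S^{(k)}$
that sends $\prod_{B\in\pi}(y_B)$ to $\prod_{B\in\pi}\kappa_{u_B}(y_B)$ for
all orderings $y_B$ of the blocks, and that vanishes on the notations whose
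cycles form any other set partition. For every word $w$,
$$\kappa(\Phi_k(w))=\prod_{B\in\pi}\kappa_{u_B}(w|_B).$$

Multiply out the right-hand side, choosing from each factor either the
constant or the bracket term, and regard each resulting term as a linear
functional on $W_S$. Suppose a term uses the constant from the $j$-th
factor of some $\kappa_{u_B}$. Then it never compares one of the first $j$
letters of $u_B$ with a later letter of $u_B$. Cutting $B$ at this point
gives a partition with $k+1$ blocks, so the term vanishes on $x$ by $(*)$.
The one remaining term uses all the brackets, and their product is the
indicator of the event that $w|_B=u_B$ for all $B\in\pi$. Therefore
$$\kappa(\Phi_k(x))=c\prod_{B\in\pi}\ \prod_{j=1}^{|B|-1}
\big(1-\zeta_{|B|}^{\,j}\big)\ne0. \qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
The terms of \eqref{phi} that survive $d_i$ are those in which $\{i\}$ is a
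block. Erasing that block leaves an arbitrary partition of
$S\setminus\{i\}$ into $k-1$ blocks, which proves (1).

By Lemmas \ref{blocks} and \ref{detect}, $\Phi_k$ is injective on
$W_S^{(k)}$ for every $k$. Since
$\sum_k\dim W_S^{(k)}=|S|!=\sum_k\dim C_S^{(k)}$, all of these injections
are bijections.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The splitting was established in Section 2. Let
$N_r=\bigoplus_{|S|=r}C_S\otimes E_S$, with boundary map given by the
formula \eqref{boundary}. By Theorems \ref{split} and \ref{iso}, the maps
$\Phi_k\otimes1$ on the summands $W_S^{(k)}\otimes E_S$ form an
$S_n$-equivariant isomorphism of complexes $M_*\to N_*$. It carries
$M_n^{(k)}$ onto $C_{[n]}^{(k)}\otimes E_{[n]}$.

The boundary map of $N_*$ only erases fixed points. So $N_*$ is the direct
sum over $T\subseteq[n]$ of subcomplexes $N^T$, where $N^T$ is spanned by
the lines $L_\sigma\otimes E_S$ for which $T$ is the set of letters moved
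by $\sigma$. Let $D_T\subseteq C_T$ be the sum of the lines indexed by
derangements of $T$. Omitting fixed points from the notation, we have
$$N^T=D_T\otimes\bigoplus_{S\supseteq T}E_S,\qquad
\partial=1\otimes\sum_{i\notin T}\iota_i .$$
If some $a\in[n]$ lies outside $T$, let $h$ be left multiplication by $v_a$
in the exterior factor. Then $\iota_ih+h\iota_i=\delta_{ia}$, so
$\partial h+h\partial=\mathrm{id}$ and $N^T$ is acyclic. The remaining
summand is $N^{[n]}=D_{[n]}\otimes E_{[n]}$, which lies in degree $n$.

Hence the homology vanishes below degree $n$, and the cycles in $N_n$ are
exactly $D_{[n]}\otimes E_{[n]}$. Since $E_{[n]}$ is the sign
representation, $\sgn\otimes H_n^{(k)}(M)$ is isomorphic to the sum of the
lines $L_\sigma$ over all derangements $\sigma$ with $k$ cycles. Grouping
these lines by conjugacy class and applying \eqref{induced} completes the
proof.
\end{proof}

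We close by noting that the earlier results used in \cite{HH} come out as
consequences. Farmer's vanishing theorem, with complex coefficients, was
obtained along the way. Theorem \ref{iso}(2) for $S=[n]$, together with
\eqref{induced}, gives Hanlon's theorem \cite{Ha} that
$\sgn\otimes M_n^{(k)}\cong\bigoplus_\sigma\chi_\sigma$, summed over all
conjugacy classes with $k$ cycles. Finally, $M_r$ is the permutation module
$\ind_{S_{n-r}}^{S_n}\mathbf 1$, so taking Euler characteristics recovers
the character formula of Reiner and Webb,
$$H_n(M)=\sum_{r=0}^n(-1)^{n-r}\ind_{S_{n-r}}^{S_n}\mathbf 1 .$$

\begin{thebibliography}{MW}

\bibitem[AL]{AL} M. Aguiar and A. Lauve, \emph{The characteristic
polynomial of the Adams operators on graded connected Hopf algebras},
Algebra Number Theory \textbf{9} (2015), 547--583.

\bibitem[BD]{BD} D. Bayer and P. Diaconis, \emph{Trailing the dovetail
shuffle to its lair}, Ann. Appl. Probab. \textbf{2} (1992), 294--313.

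\bibitem[BW]{BW} A. Bj\"orner and M. Wachs, \emph{On lexicographically
shellable posets}, Trans. Amer. Math. Soc. \textbf{277} (1983), 323--341.

\bibitem[F]{F} F. D. Farmer, \emph{Cellular homology for posets}, Math.
Japon. \textbf{23} (1978/79), 607--613.

\bibitem[Ga]{Ga} W. L. Gan, \emph{Complex of injective words revisited},
arXiv:1608.04496.

\bibitem[GS]{GS} M. Gerstenhaber and S. D. Schack, \emph{A Hodge-type
decomposition for commutative algebra cohomology}, J. Pure Appl. Algebra
\textbf{48} (1987), 229--247.

\bibitem[Ha]{Ha} P. Hanlon, \emph{The action of $S_n$ on the components of
the Hodge decomposition of Hochschild homology}, Michigan Math. J.
\textbf{37} (1990), 105--124.

\bibitem[HH]{HH} P. Hanlon and P. Hersh, \emph{A Hodge decomposition for
the complex of injective words}, Pacific J. Math. \textbf{214} (2004),
109--125; arXiv:math/0311268.

\bibitem[Ke]{Ke} M. C. Kerz, \emph{The complex of words and Nakaoka
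stability}, Homology Homotopy Appl. \textbf{7} (2005), 77--85.

\bibitem[Kl]{Kl} A. A. Klyachko, \emph{Lie elements in the tensor algebra},
Siberian Math. J. \textbf{15} (1974), 914--921.

\bibitem[L]{L} J.-L. Loday, \emph{Op\'erations sur l'homologie cyclique des
alg\`ebres commutatives}, Invent. Math. \textbf{96} (1989), 205--230.

\bibitem[MW]{MW} J. Miller and J. C. H. Wilson, \emph{Higher order
representation stability and ordered configuration spaces of manifolds},
Geom. Topol. \textbf{23} (2019), 2519--2591; arXiv:1611.01920.

\bibitem[P]{P} F. Patras, \emph{L'alg\`ebre des descentes d'une big\`ebre
gradu\'ee}, J. Algebra \textbf{170} (1994), 547--566.

\bibitem[RW]{RW} V. Reiner and P. Webb, \emph{The combinatorics of the bar
resolution in group cohomology}, J. Pure Appl. Algebra \textbf{190} (2004),
291--327.

\bibitem[Re]{Re} C. Reutenauer, \emph{Free Lie Algebras}, Oxford University
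Press, 1993.

\bibitem[Su]{Su} S. Sundaram, \emph{Variations on the $S_n$-module
$Lie_n$}, arXiv:1803.09368.

\end{thebibliography}

\end{document}
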